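# Quasi-actions on trees by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosher, Sageev and Whyte proved that every cobounded quasi-action on a bounded valence, bushy tree is quasiconjugate to an isometric action on another such tree. We give a short elementary proof, which reads off the new tree from the action on ends by counting crossings between clopen sets. The only outside input is the textbook behaviour of lines and ends of a tree under quasi-isometries. The proof does not use coboundedness.

## 1. Introduction

Trees are simplicial with edges of length 1. For metric purposes we identify a tree with its vertex set. A tree is *bushy* if every vertex lies within a uniform distance of a vertex whose complement has at least three unbounded components.

A $(K,C)$-*quasi-action* of a group $G$ on $T$ is a family of $(K,C)$-quasi-isometries $x\mapsto g\cdot x$ of $T$ such that $d(g\cdot(h\cdot x),(gh)\cdot x)\le C$ for all $g,h,x$. A *quasiconjugacy* between two quasi-actions is a quasi-isometry $f$ for which $d(f(g\cdot x),g\cdot f(x))$ is bounded independently of $g$ and $x$. Compositions and coarse inverses of quasiconjugacies are quasiconjugacies.

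**Theorem.** *Every quasi-action of a group $G$ on a bounded valence, bushy tree $T$ is quasiconjugate to an isometric action of $G$ on a bounded valence, bushy tree $T'$.*

For cobounded quasi-actions this is the main theorem of Mosher, Sageev and Whyte [MSW1, Theorem 1].

### Previous proofs

The proof in [MSW1] has two stages.

1. From clopen partitions of the space of ends, called quasi-edges, it builds a locally finite $G$-graph and shows that the action on this graph is quasiconjugate to the given quasi-action.
2. It fills the graph in to a simply connected 2-complex and applies the theorem on tracks behind Dunwoody's accessibility theorem [Du2]. It then shows that the pieces between the tracks are bounded. The last two steps use coboundedness.

Later work offers substitutes for each stage. Margolis [Ma] generalizes the first, using the structure theory of locally compact groups. In the second, tracks can be replaced by structure trees of graphs [DD, TW] or by panel collapse of cube complexes [HT].

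The most elementary route I know is the first stage of [MSW1] followed by the optimal cuts of Diekert and Weiß [DW], which build on Krön [Kr]. It still needs the intermediate graph and a theory of minimal edge cuts in that graph. It also needs a cocompactness argument to bound the resulting blocks.

Button [Bu] extends the theorem in several directions, using it as a black box. The statement without coboundedness is quoted as Theorem 8 in the arXiv version of [MSW2]. However, [MSW1] proves only the cobounded case, and I know of no earlier proof of the general case.

### What is new

The proof below has one stage. It uses no intermediate graph or complex, no minimal edge cuts, no accessibility and no cocompactness. Two observations make this possible.

* A clopen set of ends that crosses few edges of $T$ is determined inside a small ball (Lemma 1). So crossing numbers, which make sense directly on the space of ends, can replace the size of an edge boundary in a graph.
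* For a suitable integer-valued crossing number, whenever two of the relevant sets cross, one of them cuts a side of the other into two lighter pieces (Lemma 3). Repeating this move from an edge of $T$ reaches an edge of $T'$ in boundedly many local steps. This bound replaces accessibility and coboundedness.

Several ingredients are borrowed, and all of them are proved here. Our cuts are the sides of the quasi-edges of [MSW1], and Lemma 2 is a version of their distortion estimate. Inequality (4) is due to Dunwoody and Krön [DK; Kr, §3]. Keeping the cuts that cannot be assembled from smaller ones is an idea from [DD, Chapter II]. The tree of a nested family is due to Dunwoody [Du1], and we describe it in the manner of Sageev [Sa].

## 2. Ends and cuts

Write $\partial T$ for the compact space of ends of a locally finite tree $T$. A *triple* is a set $\tau$ of three distinct ends. Its *centre* $c(\tau)$ is the vertex common to the three lines joining them.

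We use the following standard fact; see [BH, III.H.1.7 and III.H.3.9] or [GH, Chapters 5 and 7].

**Morse lemma.** *A $(K,C)$-quasi-isometry $\varphi$ between locally finite trees induces a homeomorphism between their spaces of ends. This is compatible with composition, and maps at bounded distance induce the same homeomorphism. There is $H=H(K,C)$ such that $\varphi$ maps each line $(\xi,\eta)$ into the $H$-neighbourhood of the line $(\varphi\xi,\varphi\eta)$.*

In particular, a quasi-action on $T$ induces a true action on $\partial T$. A vertex within $H$ of all three lines of a triple is within $H$ of its centre, so
$$d(\varphi(c(\tau)),\,c(\varphi\tau))\le H. \tag{1}$$

**Normalization.** Replace the given tree by the union of its lines, and then suppress the vertices of valence 2. By bushiness both steps are quasi-isometries, and we transport the quasi-action along them. So from now on *all valences in $T$ lie between 3 and some $D$*. In particular, every vertex is the centre of a triple.

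**Cuts.** A *cut* is a clopen set $A\subset\partial T$ other than $\emptyset$ and $\partial T$. Its *sides* are $A$ and its complement $A^c$. It *splits* a set $Y$ if $Y$ meets both sides.

Two cuts $A,B$ *cross* if all four *corners*
$$\begin{matrix} A\cap B &\quad A\cap B^c\\ A^c\cap B &\quad A^c\cap B^c\end{matrix}$$
are nonempty. Equivalently, $A$ splits both $B$ and $B^c$. For a family $\mathcal C$ of cuts, let $\operatorname{cr}(A,\mathcal C)$ be the number of members of $\mathcal C$ that cross $A$.

**Shadows.** For vertices $x\ne y$, the *shadow* $S(x,y)$ is the set of ends $\xi$ such that the ray $[x,\xi)$ contains $y$. We say it has *depth* $d(x,y)$ *at* $x$. The shadows are the cuts determined by the edges of $T$, two for each edge.

For $r\ge1$, the shadows of depth $r$ at $x$ partition $\partial T$. Let $\mathcal B(x,r)$ be the Boolean algebra of their unions. It has at most $2^{D^r}$ elements and increases with $r$. By compactness, it contains any given cut once $r$ is large.

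## 3. Crossing is local

**Lemma 1.** *Let $B$ be a cut that crosses at most $n$ shadows. If $B$ splits the complement of every shadow of depth $r$ at $x$, then $B\in\mathcal B(x,r+n)$. This applies in particular if $B$ crosses some cut $A\in\mathcal B(x,r)$.*

*Proof.* Suppose $B\notin\mathcal B(x,r+n)$, so that $B$ splits a shadow $S_{r+n}$ of depth $r+n$ at $x$. Let $S_r\supsetneq\dots\supsetneq S_{r+n}$ be the shadows of depths $r,\dots,r+n$ at $x$ that contain it. Then $B$ splits each $S_i\supseteq S_{r+n}$ and each $S_i^c\supseteq S_r^c$. So $B$ crosses $n+1$ shadows, a contradiction.

For the last statement, the complement of a shadow of depth $r$ at $x$ contains $A$ or $A^c$, and $B$ splits both. ∎

Call a family $\mathcal C$ of cuts *tame* if, for some $n$, each of its members crosses at most $n$ shadows. Lemma 1 then gives $\operatorname{cr}(A,\mathcal C)\le 2^{D^{r+n}}$ for every cut $A\in\mathcal B(x,r)$. Every shadow has depth 1 at some vertex. Hence:

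$$\text{if $\mathcal C$ is tame, then $\operatorname{cr}(\,\cdot\,,\mathcal C)$ is finite on all cuts and bounded on shadows.} \tag{2}$$

**Lemma 2.** *The family $\mathcal E=\{gS: g\in G,\ S\text{ a shadow}\}$ is tame.*

*Proof.* Let $S$ be a shadow of the edge $e$, and let $g\in G$. Suppose that $v$ is an endpoint of an edge whose shadows cross $gS$. Then $v$ lies on a line with both ends in $gS$, and on a line with both ends in $gS^c$.

By the Morse lemma, $g^{-1}\cdot v$ is within $H$ of a line on each side of $e$. It is therefore within $H$ of both endpoints of $e$. So any two such vertices $v$ are at distance at most $K(2H+C)$, and the number of shadows crossing $gS$ is bounded in terms of $K$, $C$ and $D$. ∎

## 4. An invariant family without crossings

By Lemma 2 and (2), there is an integer $M$ with $\operatorname{cr}(S,\mathcal E)\le M$ for every shadow $S$. Put
$$\mathcal F=\{A\text{ a cut}:\operatorname{cr}(A,\mathcal E)\le M\}.$$
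Since $\mathcal E$ contains all shadows, each member of $\mathcal F$ crosses at most $M$ shadows. By (2) again, there is an integer $L$ with $\operatorname{cr}(S,\mathcal F)<L$ for every shadow $S$. Define the *weight* of a cut to be the nonnegative integer
$$w(A)=L\operatorname{cr}(A,\mathcal E)+\operatorname{cr}(A,\mathcal F).$$
The first term keeps light cuts inside $\mathcal F$. The second will make inequality (4) strict.

The families $\mathcal E,\mathcal F$ and the function $w$ are invariant under $G$ and under complementation. With $W=L(M+1)$, the definitions give:

$$\text{every shadow has weight $<W$, and every cut of weight $<W$ lies in $\mathcal F$.} \tag{3}$$

Say that $B$ *reduces* $A$ if $B$ crosses $A$ and, on at least one side of $A$, both corners have weight less than $w(A)$.

**Lemma 3.** *If $A,B\in\mathcal F$ cross, then one of them reduces the other.*

*Proof.* We first show that diagonally opposite corners $P,Q$ satisfy
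$$w(P)+w(Q)<w(A)+w(B). \tag{4}$$
After complementing, we may take $P=A\cap B$ and $Q=A^c\cap B^c$. Every cut $E$ crosses at least as many of $A,B$ as of $P,Q$:

* If $E$ crosses both $P$ and $Q$, it splits $A$, $B$, $A^c$ and $B^c$. So it crosses both $A$ and $B$.
* If $E$ crosses just one, say $P$, it splits $A$, $B$ and $P^c=A^c\cup B^c$. Since $A^c$ and $B^c$ overlap, it splits one of them. So it crosses $A$ or $B$.

The comparison is strict for $E=A\in\mathcal F$, which crosses $B$ but no corner. Summing over $\mathcal E$ and over $\mathcal F$ gives (4).

Now suppose that neither cut reduces the other, and say $w(A)\ge w(B)$. In the $2\times2$ array of corners, each row then has an entry of weight at least $w(A)$, and each column has an entry of weight at least $w(B)$.

Choose such an entry in each row. By (4) the two are not opposite, so they fill a column. The other column has an entry of weight at least $w(B)$, and it is opposite one of the chosen entries. This contradicts (4). ∎

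Define
$$\mathcal N=\{A\in\mathcal F:\text{ no member of $\mathcal F$ reduces }A\}.$$
This family is invariant under $G$ and under complementation. By Lemma 3, **no two members of $\mathcal N$ cross**. The next lemma shows that members of $\mathcal N$ occur all along every line. Put $R=1+MW$.

**Lemma 4.** *If the vertex $z$ lies on the line $(\xi,\eta)$, then some $A\in\mathcal N\cap\mathcal B(z,R)$ contains $\xi$ but not $\eta$.*

*Proof.* We construct cuts $A_k$ that split $\{\xi,\eta\}$ and satisfy
$$A_k\in\mathcal B(z,1+kM),\qquad w(A_k)<W-k.$$
By (3), we can take $A_0$ to be the shadow of depth 1 at $z$ that contains $\xi$.

Given $A_k$, we have $A_k\in\mathcal F$ by (3). If $A_k\notin\mathcal N$, some $B\in\mathcal F$ cuts a side of $A_k$ into two lighter corners. That side contains exactly one of $\xi,\eta$. Let $A_{k+1}$ be the corner containing it. By Lemma 1, $B$ lies in $\mathcal B(z,1+(k+1)M)$, and hence so does $A_{k+1}$.

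Weights are nonnegative, so the process stops at some $A_k\in\mathcal N$ with $k<W$. Take $A=A_k$ or $A=A_k^c$. ∎

## 5. Proof of the theorem

### The tree $T'$

An *orientation* is a subset $U\subset\mathcal N$ that contains exactly one member of each pair $\{A,A^c\}\subset\mathcal N$ and has no two disjoint members. Let $\rho(U,V)=|U\setminus V|$ be the number of pairs on which two orientations differ. This is a metric, possibly taking the value $\infty$.

Each triple $\tau$ defines an orientation by majority vote:
$$\pi(\tau)=\{A\in\mathcal N:|A\cap\tau|\ge2\}.$$
The group $G$ acts on orientations preserving $\rho$, and $\pi(g\tau)=g\pi(\tau)$. Put $N=2^{D^{M+2}}$.

**Lemma 5.** *If the triples $\tau,\sigma$ have centres $x,y$, then*
$$\Big\lfloor \frac{d(x,y)}{2R}\Big\rfloor\ \le\ \rho(\pi(\tau),\pi(\sigma))\ \le\ N\max\{1,d(x,y)\}.$$

*Proof.* *Upper bound.* Every vertex is a centre, so by the triangle inequality we may assume $d(x,y)\le1$. A shadow of depth 2 at $x$ is the set of ends of a half-tree containing neither $x$ nor $y$. It therefore contains at most one point of $\tau$ and at most one point of $\sigma$.

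If $A\in\pi(\tau)\setminus\pi(\sigma)$, then $A$ contains two points of $\tau$ and $A^c$ contains two points of $\sigma$. So $A$ splits the complement of each such shadow. By Lemma 1, $A$ lies in $\mathcal B(x,M+2)$, which has at most $N$ elements.

*Lower bound.* Assume $k=\lfloor d(x,y)/(2R)\rfloor\ge1$. Pick $\xi\in S(y,x)$ and $\eta\in S(x,y)$, so that the line $(\xi,\eta)$ contains $[x,y]$. For $1\le i\le k$, let $z_i\in[x,y]$ be at distance $(2i-1)R$ from $x$. Lemma 4 gives $A_i\in\mathcal N\cap\mathcal B(z_i,R)$ containing $\xi$ but not $\eta$.

The cut $A_i$ splits no shadow of depth at least $R$ at $z_i$. So it contains $S(z_i,x)=S(y,x)$, which contains two points of $\tau$. Likewise it misses $S(z_i,y)=S(x,y)$, which contains two points of $\sigma$. Thus $A_i\in\pi(\tau)\setminus\pi(\sigma)$.

Finally, suppose $A_i=A_j$ with $i\ne j$. Choose a vertex $u\in[z_i,z_j]$ at distance at least $R$ from both endpoints. Then $A_i$ splits neither $S(z_i,u)$ nor $S(z_j,u)$. These two shadows cover $\partial T$, and they overlap because $u$ has valence at least 3. So $A_i$ is $\emptyset$ or $\partial T$, which is absurd. Hence the $k$ cuts $A_i$ are distinct. ∎

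Let $T'$ be the graph whose vertices are the orientations at finite $\rho$-distance from one, and hence every, $\pi(\tau)$. Join two vertices if they differ on exactly one pair $\{A,A^c\}$, and *label* the edge by that pair. The group $G$ acts on $T'$ by automorphisms.

**Lemma 6.** *$T'$ is a tree with path metric $\rho$, and no two edges have the same label.*

*Proof.* Given vertices $U\ne V$, choose $A$ minimal under inclusion in the finite set $U\setminus V$. Replacing $A$ by $A^c$ in $U$ gives an orientation. Indeed, a member $B\ne A$ of $U$ disjoint from $A^c$ would satisfy $B\subsetneq A$, and also $B\notin V$ since $A^c\in V$. This contradicts minimality. The new vertex is adjacent to $U$ and one step closer to $V$. So $T'$ is connected, with path metric $\rho$.

An edge labelled $\{A,A^c\}$ has endpoints $Z\cup\{A\}$ and $Z\cup\{A^c\}$, where $Z$ contains one member of every other pair. The cut $A$ splits each $B\in Z$. It cannot also split $B^c$, since $A$ and $B$ do not cross. So the label determines $Z$, and hence the edge.

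A closed path uses each label an even number of times. Hence $T'$ has no cycles. ∎

### The quasiconjugacy

For each vertex $x$ of $T$, choose a triple $\tau_x$ with centre $x$, and define
$$f:T\to T',\qquad f(x)=\pi(\tau_x).$$
By Lemmas 5 and 6, $f$ is a quasi-isometric embedding.

*The map $f$ is coarsely equivariant.* We have $g f(x)=\pi(g\tau_x)$ and $f(g\cdot x)=\pi(\tau_{g\cdot x})$. By (1), the centres of these two triples are within $H$ of each other. So Lemma 5 gives
$$\rho(gf(x),f(g\cdot x))\le N\max\{1,H\}.$$

*The map $f$ is coarsely onto.* Consider an edge of $T'$, with label $\{A,A^c\}$. The open set $A$ contains some shadow $S(u,x)$, and then $A\in f(x)$. Likewise $A^c\in f(y)$ for some $y$. Since $T$ is connected, we can choose $x$ and $y$ adjacent with $A\in f(x)$ and $A^c\in f(y)$.

The geodesic $[f(x),f(y)]$ has length at most $N$ and uses the label $\{A,A^c\}$, so it contains the given edge. Thus every vertex of $T'$ is within $N$ of $f(T)$, and $f$ is a quasi-isometry.

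*The tree $T'$ has bounded valence.* As just shown, every edge at a vertex $U$ lies on a geodesic $[f(x),f(y)]$ with $x,y$ adjacent and $\rho(f(x),U)\le N$. By Lemma 5, these vertices $x$ form a set of diameter less than $2R(2N+1)$. So the number of such geodesics is bounded independently of $U$. Each contains at most two edges at $U$.

*The tree $T'$ is bushy.* By (1) applied to $f$, every $f(x)$ is uniformly close to the centre of a triple of ends of $T'$. Hence so is every vertex of $T'$.

Thus $f$ is a quasiconjugacy to an isometric action on a bounded valence, bushy tree. A coarse inverse of $f$ is a quasiconjugacy $T'\to T$, as in the formulation of [MSW1]. This proves the theorem. ∎
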